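# Condensation of trade in the spatial urban network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the distribution of land values in the spatial trade network of Andersson, Hellervik, Lindgren, Hagson and Tornberg, with perimeter growth and long-range distance decay. If the share $q_2$ of preferentially initiated trade is at most $1/2$, the distribution converges to that of the non-spatial model. If $q_2>1/2$, the non-spatial prediction fails: starting from a single node, a vanishing fraction of the nodes collects the share $2-1/q_2$ of all activity. The power law exponent of the remaining nodes is $1+2/(1+\min(q_2,1-q_2))$. Above the threshold, convergence is proved in an average over logarithmic time.

## I. Introduction

City sizes follow Zipf's law [1], and urban land values also follow a power law. Andersson *et al.* [2] explained the latter by treating land lots as nodes and trade relations as edges of a network that grows by preferential attachment [3]. Without space, their model has the exponent $\gamma=1+2/(1+q_2)$, where $q_2$ is the probability that both end-points of a new edge are chosen preferentially. They argued from simulations that transportation costs essentially preserve this law. A sequel assumed weak spatial bias in its analysis [4].

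Rigorous results exist for simpler models. Cooper and Frieze treated edges between existing nodes, without space [5]. For geometric preferential attachment [6], Jordan proved that homogeneous spaces give the Barabási–Albert law under integrability conditions on the kernel [7], and that inhomogeneous spaces act as a node fitness [8] (see also [9]). Jordan and Wade showed that steep distance decay destroys the power law [10]. In these spatial models every edge starts at a new, independently placed node. They lack the central feedback of [2], where active land starts new trade and then tends to keep it nearby. Equilibrium models with related feedback have been studied as preferential centrality [11].

We solve the growing model with this feedback and find

$$\gamma=1+\frac{2}{1+\min(q_2,\,1-q_2)} .\tag{1}$$

Theorem 1 covers $q_2\le1/2$, and Theorem 2 covers $q_2>1/2$. Condensation of edges is known to arise from unequal fitness [12], where it can also change the exponent [13], and from choice rules [14]. Here it arises on identical land under a linear attachment rule.

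The mechanism is simple. If $\eta$ measures the trade that a node attracts from afar, an ordinary node grows like $t^{(q_2+\eta)/2}$. A node large enough to keep its own trade grows like $t^{q_2+\eta/2}$. At the non-spatial value $\eta=1$ this is faster than the whole economy exactly when $q_2>1/2$. Such hubs then absorb trade until $\eta=2-2q_2$. The rest of the paper turns this heuristic into a proof.

## II. The trade network and its continuum limit

Section II A defines the model and Section II B controls the geometry of developed land. Section II C derives the continuum equations, and Section II D solves them for nodes without local trade.

### A. Formulation of the model

Land is an $L\times L$ square lattice, which we take to be periodic. The activity $x_i$ of node $i$ is its degree, which [2] identifies with land value up to a constant. A node is *developed* if $x_i>0$. An undeveloped node is a *perimeter* node if one of its four neighbors is developed, and *external* otherwise.

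At time $t=1$ there is one node with a loop. Each step adds one edge, whose first end-point $j$ is chosen as follows.

- Type 1, with probability $q_1$: uniformly among developed nodes.
- Type 2, with probability $q_2$: in proportion to $x_j$.
- Type 3a, with probability $q_a=q_3(1-\epsilon)$: uniformly among perimeter nodes.
- Type 3b, with probability $q_b=q_3\epsilon$: uniformly among external nodes.

The second end-point is $k$ with probability

$$\frac{D_{jk}x_k}{\sum_lD_{jl}x_l},\qquad D_{jk}=(1+c\,d(j,k))^{-\alpha},\tag{2}$$

where $d$ is Euclidean distance. Loops are allowed, as in the network of [2], and count twice. We fix $q_1+q_2+q_3=1$, $q_3>0$, $0<\epsilon<1$, $c>0$ and $0<\alpha<2$.

Write $q=q_2$ and $a=q_1/q_3$. Let $\mu^L_t$ be the distribution of activity among developed nodes, and let $\|\cdot\|$ be total variation distance. The letters $C$ and $\lambda$ denote positive constants that may change between lines.

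Place node $i$ at $z_i=i/L$ on the unit torus and put

$$\bar D=L^{-2}\sum_kD_{jk}\asymp L^{-\alpha},\qquad K_{jk}=D_{jk}/\bar D,\qquad \tau=t\bar D .$$

Away from the diagonal, $K_{jk}$ converges uniformly to $K(z_j-z_k)$, where $K(z)\propto|z|^{-\alpha}$ and $\int K=1$. Moreover $k_0\le K_{jk}\le C|z_j-z_k|^{-\alpha}$ for some $k_0>0$.

Let $p_j$ be the probability that $j$ is the first end-point, and define

$$\nu_k=\frac{x_k}{2t},\qquad h_j=\sum_kK_{jk}\nu_k\ge k_0,\qquad w_j=\frac{p_j}{h_j}.$$

The next edge is $(j,k)$ with probability $w_jK_{jk}\nu_k$. In an evenly spread economy, a node's own weight in Eq. (2) matches that of all other nodes when $x\approx2\tau$. Long-range trade therefore takes over at $t\asymp L^\alpha$.

### B. The geometry of developed land

A *seed* is the initial node or a node developed by type-3b growth. A node developed by type-3a growth takes its oldest developed neighbor as parent. A *cluster* is a seed together with its descendants.

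Fix $\delta>0$ and put $R=L^{\delta/4}$. A cluster is *clean* as long as no other seed lies within distance $3R$ of its seed. Let $n_t^{(P)}$ be the number of perimeter nodes.

**Lemma 1.** *Let $\lambda L^\alpha\le T\le L^{2-\delta}$, and fix $\ell>0$.*

*(a) With probability tending to one, for all $\log L\le t\le T$, we have $n^{(P)}_t\ge q_bt/2$, at most $tL^{-\delta/4}$ clusters are unclean, and every cluster has radius at most $R/2$.*

*(b) With probability tending to one, for every node $k$,*
$$\frac1T\sum_{\text{seeds }\sigma}K_{\sigma k}\,\mathbf 1\{R\le d(\sigma,k)\le \ell L\}\le C\ell^{2-\alpha}.$$

*(c) The sum of squared cluster sizes at time $T$, divided by $T$, is bounded in probability.*

*Proof.* The conditional law of a new seed is at most twice the uniform law. The expected number of unclean clusters at time $t$ is thus at most $Ct^2R^2/L^2\le CtL^{-\delta/2}$. This number increases with $t$, so Markov's inequality at dyadic times gives the second claim of (a). By the law of large numbers, at least $q_bt/2$ clusters are clean at all the stated times.

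Stop the process at the first $t\ge\log L$ with $n_t^{(P)}<q_bt/2$. Between time $\log L$ and this time, type-3a growth develops a given node with conditional probability at most $C/t$ per step. Summing over $4^k$ lattice paths and over ordered times, a given node acquires a line of $k$ descendants between $t'\ge\log L$ and $t$ with probability at most

$$\big(C(1+\log(t/t'))\big)^k/k!\,.\tag{3}$$

Take $k=\lceil\log^2L\rceil$ and a union bound over nodes. With probability tending to one, all radii are at most $2\log^2L$ up to and including the stopping time. Each clean cluster then has a perimeter node of its own, so the process is not stopped by time $T$. This proves (a).

A cluster with $G$ generations has at most $(2G+1)^2$ nodes. By Eq. (3), a cluster founded at $t'$ has mean squared size at most $C(1+\log(T/t'))^4$ in the stopped process. The sum over $t'$ is $O(T)$, and clusters founded before time $\log L$ add only a power of $\log L$. This proves (c).

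In (b), each step adds a term with conditional mean at most $C\ell^{2-\alpha}$ and size at most $CL^\alpha R^{-\alpha}\le CTR^{-\alpha}$. The Chernoff bound gives failure probability $\exp(-\lambda\ell^{2-\alpha}R^\alpha)$ for each $k$, and a union bound finishes the proof. ∎

### C. A continuum formulation

We use logarithmic time $s\in\mathbb R$, with $t=\lfloor t_Le^s\rfloor$, in two regimes:

- the *crossover regime*, where $t_L=1/\bar D$ and $\tau=e^s$;
- the *late regime*, where $t_L\bar D\to\infty$, $t_L\le L^{2-2\delta}$, and we set $\tau=\infty$.

The *type* $\xi$ of a cluster is its shape and activities as seen from its seed. It has $|\xi|$ nodes, perimeter $\partial\xi$ and total activity $Y$.

#### 1. The cluster process

Suppose that functions $h(z,s)\ge k_0$, $\eta(z,s)\ge0$ and $0\le\rho(s)\le2q_a/q_b$ are given. Put

$$g_j=\frac1{2\tau}\sum_{k\in\xi}D_{jk}x_k,\qquad
\pi_j=\begin{cases}a+qx_j/2,&j\in\xi,\\ \rho,&j\in\partial\xi.\end{cases}$$

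The cluster process at $z$ starts at time $r$ from one node of activity 1 and has two kinds of jumps.

1. Each $j\in\xi\cup\partial\xi$ gains a unit at rate $\pi_j$. With probability $(D_{jk}x_k/2\tau)/(h+g_j)$, node $k\in\xi$ gains a unit at the same moment. We call this second gain a *capture*.
2. Each $k\in\xi$ gains a unit at rate $\eta x_k/2$.

Write $\mathbb P_{z,r}$ for its law. The shape evolves independently of $z$ and of the activities. The path count behind Eq. (3) gives

$$\mathbb E|\xi_s|^2\le C(1+s-r)^4,\qquad \mathbb E\big[|\xi_s|\,\big|\,\xi_u\big]\le C(1+s-u)^2|\xi_u| .\tag{4}$$

#### 2. The limit equations

Let $\nu^L=\sum_k\nu_k\delta_{z_k}$ and $w^L=\sum_jw_j\delta_{z_j}$. Let $n^L_\xi$ put mass $1/t$ at the seed of each clean cluster of type $\xi$. We identify measures with their densities when these exist.

**Proposition 2.** *In either regime, every sequence $L\to\infty$ has a subsequence along which $(\nu^L,n^L_\xi,w^L,q_at/n_t^{(P)})$ converges in law to some $(\nu,n_\xi,w,\rho)$. Convergence is weak in space. It is weak in $s$ for $w^L$, and locally uniform in $s$ for the others. With $h=K*\nu$ and $\eta=K*w$, the limit almost surely satisfies, for almost every $z$,*

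$$n_\xi(z,s)=q_b\int_{-\infty}^se^{r-s}\,\mathbb P_{z,r}(\xi_s=\xi)\,dr,\tag{5}$$

$$\sum_\xi n_\xi|\xi|=q_3,\qquad \rho\sum_\xi n_\xi|\partial\xi|=q_a .\tag{6}$$

*As measures,*

$$\tfrac12\sum_\xi n_\xi Y\le\nu,\qquad w\ge\frac{q_b}h+v,\quad\text{where } v=\sum_\xi n_\xi\psi,\quad \psi=\sum_{j\in\xi\cup\partial\xi}\frac{\pi_j}{h+g_j}.\tag{7}$$

*The distribution $\mu^L_t$ converges to $\mu_s(k)=q_3^{-1}\int\sum_\xi n_\xi\,\#\{j\in\xi:x_j=k\}\,dz$.*

*In the crossover regime we also have $w=q_b/h+v$, $\psi\le C\tau|\xi|$, and*

$$\partial_s\nu=(1-q)(1-\nu)+\tfrac12(\eta\nu-wh).\tag{8}$$

We call any tuple with these properties a *solution*. We will not need uniqueness.

*Proof.* We use the standard martingale method for mean-field limits [15]. One step changes $\nu^L$, $n^L_\xi$ and $n_t^{(P)}/t$ by $O(1/t)$, and $w^L$ has mass at most $1/k_0$. This gives tightness. By Skorokhod's representation we may assume almost sure convergence, jointly with the error terms below. Seeds are asymptotically uniform, so $\sum_\xi n_\xi\le q_b$.

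*Eq. (5).* For a smooth $\phi$, the process $\int\phi\,dn^L_\xi$ is its accumulated drift plus a martingale. On bounded $s$-intervals the martingale has variance $O(1/t_L)$. Only $o(t)$ clusters become unclean, so these events can be ignored.

Every other change of a clean cluster has one of two causes. The first end-point $j$ may lie in $\xi\cup\partial\xi$, in which case $tp_j=\pi_j+o(1)$ and $h_j=g_j+h_j^{\rm out}$. Or it lies at distance at least $R$ from the seed, and such edges hit $k\in\xi$ with total probability $x_k\eta_k^{\rm out}/2t$. Here $h^{\rm out}$ and $\eta^{\rm out}$ are the sums $\sum K\nu$ and $\sum Kw$ over nodes at distance at least $R$ from the seed.

Let $0\le K^\ell\le K$ be a smooth kernel that vanishes near 0 and otherwise approximates $K$ to within $\ell^{2-\alpha}$ on $|z|\ge\ell$. The masses of $\nu^L$ and $w^L$ are bounded, so Lemma 1(b) and the symmetry of $K$ give

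$$\frac1t\sum_{\text{clean clusters of type }\xi}\Big(|h^{\rm out}-K^\ell*\nu^L|+|\eta^{\rm out}-K^\ell*w^L|\Big)\le C_\xi\,\ell^{2-\alpha}+o(1).$$

The rates are linear in $\eta^{\rm out}$ and Lipschitz in $h^{\rm out}\ge k_0/2$. Only finitely many types enter the drift of $n^L_\xi$. Letting $L\to\infty$ and then $\ell\to0$, we obtain

$$\partial_sn=-n+q_b\,\delta_{\rm seed}+Q^*_{z,s}n,$$

where $Q$ generates the cluster process and $\delta_{\rm seed}$ is the point mass at its initial type. Its rates are at most linear in $Y$, with coefficients locally integrable in $s$ for almost every $z$. Every jump increases $Y$, so this system is triangular. Its only bounded solution on $\mathbb R$ is Eq. (5).

*Eq. (6).* By Lemma 1(c), clusters with more than $M$ nodes contain $O(t/M)$ nodes. By Lemma 1(a), (c) and the Cauchy–Schwarz inequality, unclean clusters contain $o(t)$ nodes. At most $2t/M'$ clusters have $Y>M'$. Hence a finite list of types covers all but an arbitrarily small fraction of the developed and perimeter nodes.

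This gives the convergence of $\mu^L_t$, and Eq. (6) integrated over $z$. The shape process does not depend on $z$, so Eq. (6) holds pointwise. In particular, first end-points of types 1, 3a and 3b are asymptotically uniform in space.

*Eq. (7).* The first inequality follows by keeping finitely many types. For the second, external nodes contribute $q_b/h$ to $w$, because $L^{-2}\sum_j|h_j-K^\ell*\nu^L(z_j)|\le C\ell^{2-\alpha}+o(1)$. Each type contributes $n_\xi\psi$, and the remainder is nonnegative.

In the crossover regime, a developed node has $h_j\ge x_j/2\tau$ and $p_j\le Cx_j/t$. A perimeter node has $h_j\ge(1+c)^{-\alpha}/2\tau$ and $p_j\le C/t$. Thus $w_j\le C\tau/t$ on both kinds of node, so the remainder vanishes as the list of types grows. The same estimates give $\psi\le C\tau|\xi|$.

*Eq. (8).* The expected increment of $\sum_kx_k\phi(z_k)$ is

$$2\sum_jp_j\phi(z_j)+\sum_{j,k}w_jK_{jk}\nu_k\,\big(\phi(z_k)-\phi(z_j)\big).$$

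The first sum converges to $\int\phi\,((1-q)\,dz+q\,d\nu)$. The weights in the second sum add up to one, so pairs with $|z_j-z_k|\le\ell$ contribute $O(\ell)$. We can therefore cut off the kernel, let $L\to\infty$, and remove the cutoff using that $w$ is bounded. The martingale term vanishes as before. ∎

### D. Nodes without local trade

If captures are suppressed, each node follows a birth process with rate $a+\beta x$, where $\beta=(q+\eta)/2$. By Eq. (6), nodes are developed at rate $q_a+q_b=q_3$ at every $z$, so the age of a typical node is exponential with mean one. Let $\tilde\mu_{z,s}$ be the resulting distribution of activity.

For constant $\beta$, racing the births against the exponential clock gives the Yule-type law

$$P_\beta(k)=\frac1{1+a+\beta k}\prod_{j=1}^{k-1}\frac{a+\beta j}{1+a+\beta j}\sim C\,(k+a/\beta)^{-1-1/\beta}.\tag{9}$$

Its mean is $(1+a)/(1-\beta)$. The share of all activity that this law accounts for is therefore

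$$\frac{q_3}2\sum_kkP_\beta(k)=\frac{1-q}{2(1-\beta)} .\tag{10}$$

The choice $\beta=(1+q)/2$ gives share one, and it reproduces the exponent and offset of the non-spatial model [2].

## III. Results

### A. Space leaves the distribution unchanged up to $q_2=1/2$

**Theorem 1.** *Let $q_2\le1/2$. If $t_L/L^\alpha\to\infty$ and $t_L\le L^{2-\delta}$ for some $\delta>0$, then*

$$\big\|\mu^L_{t_L}-P_{(1+q_2)/2}\big\|\to0\quad\text{in probability,}$$

*and $\nu^L$ converges in probability to the uniform measure.*

The proof uses a logarithmic Lyapunov function, as Jordan [8] does. We apply it only to the activity held by typical nodes, so hubs need not be excluded in advance.

*Proof.* Take a solution in the late regime, where $g_j=0$ and there are no captures. Put $b=\frac12\sum_\xi n_\xi Y$. By Section II D and Eq. (7),

$$\partial_sb=\frac{1-q}2-\Big(1-\frac{q+\eta}2\Big)b,\qquad b\ge\frac{1-q}{2-q},\qquad\int b\le1 .\tag{11}$$

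Hence $H(s)=\int\log b\,dz$ is bounded and $H\le0$.

Eqs. (6) and (7) give $w\ge(1-q+qb)/h$. Since $\int h=1$ and $B/h+h\ge2\sqrt B$ for $B\ge0$,

$$\int\eta=\int dw\ge2\int\sqrt{1-q+qb}\;-1 .$$

Define

$$f(b)=\frac{1-q}b+2\sqrt{1-q+qb}+(1-2q)b-4+3q .$$

Then

$$2H'=\int\frac{1-q}b+\int\eta-(2-q)\ \ge\ \int f(b)+(1-2q)\Big(1-\int b\Big).\tag{12}$$

We have $f(1)=0$ and

$$b^2f'(b)=q\Big(\frac{b^2}{\sqrt{1-q+qb}}-1\Big)+(1-2q)(b^2-1).$$

For $q\le1/2$ this has the sign of $b-1$. So $f\ge0$, and $f$ is bounded away from zero outside any neighborhood of 1.

By Eq. (12), $H$ is nondecreasing. As it is bounded, $\int f(b)\,dz\to0$ along some sequence $s_n\to-\infty$. Then $b\to1$ in measure along $s_n$. The lower bound on $b$ and Fatou's lemma give $H(s_n)\to0$.

It follows that $H\equiv0$, and Jensen's inequality forces $b\equiv1$. Now Eq. (11) gives $\eta\equiv1$, and $\nu\ge b$ gives $\nu\equiv1$. Thus $\mu_s=P_{(1+q)/2}$ for every solution, and Proposition 2 at $s=0$ proves the theorem. ∎

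### B. Activity stays evenly spread through the crossover

For $q>1/2$ the bound (12) has no definite sign. We instead follow the system through the crossover.

**Proposition 3.** *For every $q_2$, every crossover solution has $\nu\equiv h\equiv1$, and $\eta=w=W(s)$ does not depend on $z$.*

*Proof.* Write $[F]$ for the essential supremum minus the essential infimum of $F$ over $z$. Put $A=1-q-q_b/2$. Eq. (8) reads

$$\partial_s\nu=A-\tfrac12vh-(1-q-\eta/2)\,\nu,\qquad 0\le v\le Ce^s.\tag{13}$$

*Step 1: bounds.* Drop the term $\eta\nu/2$ and integrate from $-\infty$. Then $\nu$ is at least the constant $\theta=A/(1-q)$ minus a nonnegative function of integral at most $Ce^s$. Since $q_b<1-q$, we have $\theta>1/2$.

Convolving with $\min(K,M)$ gives $h\ge\theta\int\min(K,M)-CMe^s$. Taking $M$ large, we find $s_0$ such that $h\ge1/2$ for $s\le s_0$. There $\eta\le2q_b+Ce^s$, so after decreasing $s_0$,

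$$q+\eta/2\le\kappa<1\qquad(s\le s_0).$$

Eq. (13) now gives $\nu\le1/(1-\kappa)$. Hence $vh\le Ce^s$, and decreasing $s_0$ again gives $\nu\ge1/2$ for $s\le s_0$.

For any $s_1$, the bound $\eta\le q_b/k_0+Ce^s$ and Eq. (13) show that all fields are bounded on $s\le s_1$. In Step 2 the constants may depend on $s_1$.

*Step 2: dependence of $v$ on location.* Condition the cluster process on its entire shape history. Perimeter events and type-1 events each add at most 2 to $Y$, and the latter occur at rate $a|\xi|$. All other events increase $Y$ at mean rate at most $(q+\eta/2)Y$. Therefore

$$\mathbb E[Y_u\mid\text{shapes}]\le C(1+u-r)\,|\xi_u|\,e^{\kappa(u-r)},$$

and Eq. (4) gives $\mathbb E[Y_u|\xi_u|]\le C(1+u-r)^5e^{\kappa(u-r)}$.

Couple the processes at $z$ and $z'$ with identical shapes, keeping their activities equal as long as possible. They separate at rate at most $C\Theta Y$, where $\Theta=[h]+[\eta]$. Using $\psi\le Ce^s|\xi|$, $|\partial_h\psi|\le\psi/k_0$ and Eq. (4), we get

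$$|\mathbb E_{z,r}\psi-\mathbb E_{z',r}\psi|\le Ce^s(1+s-r)^2\Big([h](s)+\int_r^s\Theta(u)\,\mathbb E[Y_u|\xi_u|]\,du\Big).$$

Multiply by $q_be^{r-s}$ and integrate over $r$. Since $\kappa<1$,

$$[v](s)\le Ce^s\Big([h](s)+\int_{-\infty}^se^{-\lambda(s-u)}\Theta(u)\,du\Big).\tag{14}$$

Convolution with $K$ does not increase oscillation, so $[h]\le[\nu]$ and $\Theta\le C[\nu]+[v]$.

*Step 3: early times.* For $s\le s_0$ put $y=\log\nu$. Eq. (13) becomes

$$\partial_sy+2y=(2y+Ae^{-y})+\tfrac{q_b}2K*(1/h)+\tfrac12\big(K*v-vh/\nu\big)-(1-q).$$

Consider the first three terms on the right. The first is increasing in $y$ for $\nu\ge1/2$, so its oscillation is $2[y]-A[1/\nu]$. The second has oscillation at most $\frac{q_b}2[1/\nu]$. The third has oscillation at most $C[v]+Ce^s[y]$.

Now $A-q_b/2=1-q-q_b>0$ and $[1/\nu]\ge\lambda[y]$. For sufficiently negative $s_0$, the right side therefore has oscillation at most $(2-\lambda)[y]+C[v]$.

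Let $U$ and $V$ be the suprema of $[y]$ and $[v]$ over $s\le s_0$; both are finite. Integrating against $e^{-2(s-u)}$ gives $U\le(1-\lambda/2)U+CV$, so $U\le CV$. Eq. (14) gives $V\le Ce^{s_0}(U+V)$. The constants do not grow as $s_0$ decreases, so $U=V=0$ for some $s_0$.

*Step 4: later times.* On $[s_0,s_1]$, Eqs. (13) and (14) give

$$[\nu](s)+[v](s)\le C\int_{s_0}^s([\nu]+[v])\,du .$$

By Gronwall's lemma both oscillations vanish. Since $\nu$ has mass one, the proposition follows. ∎

### C. Trade condenses above $q_2=1/2$

**Theorem 2.** *Let $q_2>1/2$ and $t(s)=\lfloor e^s/\bar D\rfloor$. Then*

$$\lim_{S\to\infty}\ \limsup_{L\to\infty}\ \frac1S\int_0^S\mathbb E\,\big\|\mu^L_{t(s)}-P_{1-q_2/2}\big\|\,ds=0 .$$

*The limiting law has exponent $1+2/(2-q_2)$ and accounts for only the share $(1-q_2)/q_2$ of all activity.*

*Proof.* Take a crossover solution and put $W^*=2-2q$. By Proposition 3 and Eqs. (6) and (7),

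$$W=q_b+\sum_\xi n_\xi\sum_j\frac{\pi_j}{1+g_j}\le1 .\tag{15}$$

All estimates below depend only on the model parameters, so they are uniform over solutions.

*Step 1: typical nodes do not capture.* By Eqs. (4) and (5), clusters older than $M$ contain a fraction at most $C\int_M^\infty e^{-u}(1+u)^2du$ of the nodes. In a younger cluster the total jump rate is at most $CY$, so $\mathbb EY^2\le C_M$. Captures occur at rate at most $CY^2/\tau$, and $g_j\le Y/2\tau$.

Let $s\to\infty$ and then $M\to\infty$, using the second moment in Eq. (4) to weight clusters by size. We find that $g_j\to0$ in probability at a typical developed or perimeter node, and that

$$\|\mu_s-\tilde\mu_s\|\to0 .\tag{16}$$

*Step 2: a lower bound on $W$.* For every $M'$, Step 1 and Eq. (15) give

$$W(s)\ge1-q+\frac{q\,q_3}2\sum_k\min(k,M')\,\tilde\mu_s(k)-o(1).$$

Let $\underline W$ be the lower limit, as $s\to\infty$, of the infimum of $W(s)$ over all solutions. The birth process is monotone in its rate. Letting $s\to\infty$ and then $M'\to\infty$, Eq. (10) yields

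$$\underline W\ge1-q+\frac{q(1-q)}{2-q-\underline W}.$$

This is equivalent to $(\underline W-1)(\underline W-W^*)\le0$. Since $W^*<1$, we conclude that $\underline W\ge W^*$.

*Step 3: old clusters give an upper bound.* Define

$$F(s)=\frac12\int_0^s(W-W^*)\,du .$$

Always $F'\ge-(1-q)$. By Step 2, for every $\zeta>0$ we have $F(u)\ge-\zeta u-C_\zeta$ for $u\ge0$.

Since $D_{jj}=1$, every developed node satisfies $x_j/(1+g_j)\le2\tau$. The mean rate at which $Y$ increases is therefore at least

$$\frac q2\sum_{j\in\xi}x_j\Big(2-\frac1{1+g_j}\Big)+\frac W2Y\ \ge\ \Big(q+\frac W2\Big)Y-q\tau|\xi| .$$

For a cluster founded at $r<0$, put $m_r(s)=e^{r-s}\,\mathbb EY_s$. Then $m_r(r)=1$ and $m_r'\ge F'm_r-qe^r\,\mathbb E|\xi_s|$. By Eq. (4),

$$m_r(S)\,e^{F(r)-F(S)}\ge1-C\int_r^Se^r(1+u-r)^2e^{F(r)-F(u)}\,du .$$

For $r\le u\le S$ we have $F(r)-F(u)\le(1-q)|r|+\zeta S+C_\zeta$. The subtracted term is thus at most

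$$C_\zeta(1+S+|r|)^3e^{-q|r|+\zeta S}.$$

Take $4\zeta S\le|r|\le4\zeta S+1$. Since $q>1/2$, this term is below $1/2$ for large $S$. Hence

$$m_r(S)\ge\tfrac12\,e^{F(S)-(1-q)(4\zeta S+1)} .$$

These clusters cannot hold more than all activity. Indeed, Eqs. (5) and (7) give $q_b\int_{-\infty}^S m_r(S)\,dr\le2$. Restricting the integral to our unit interval of $r$ yields $F(S)\le2\zeta S+C$.

As $\zeta$ is arbitrary, $\limsup F(S)/S\le0$. The negative part of $W-W^*$ tends to zero by Step 2, so

$$\frac1S\int_0^S|W-W^*|\,ds\to0 .\tag{17}$$

*Step 4: the distribution.* The value $W^*$ corresponds to $\beta=1-q/2$. Coupling two birth processes of age at most $M$ gives

$$\|\tilde\mu_s-P_{1-q/2}\|\le e^{-M}+C_M\int_{s-M}^s|W-W^*|\,du .$$

With Eqs. (16) and (17), the average of $\|\mu_s-P_{1-q/2}\|$ over $[0,S]$ tends to zero, uniformly over solutions. For fixed $S$, Proposition 2 and bounded convergence transfer this bound to the lattice model. The last sentence of the theorem follows from Eqs. (9) and (10). ∎

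The missing share $2-1/q_2$ belongs to nodes whose activity exceeds every fixed bound. They form a vanishing fraction of the developed nodes.

A diagonal argument gives times $t_L$, with $t_L/L^\alpha\to\infty$ arbitrarily slowly, along which $\mu^L_{t_L}\to P_{1-q_2/2}$ in probability. Thus the conclusion of Theorem 1 is false for every $q_2>1/2$, and the threshold is sharp.

## IV. Conclusion

The non-spatial law for land values survives transportation costs exactly when preferentially initiated trade is not in the majority. Beyond that point, hubs keep part of the trade to themselves and slow the growth of all other land. Neither the threshold nor the limiting distribution depends on $c$, $\alpha$ or $\epsilon$ in the stated ranges. By Proposition 3, the condensate does not show in a coarse map of activity.

Eq. (1) has its minimum $7/3$ at $q_2=1/2$, whereas the non-spatial exponent approaches 2 as $q_2\to1$. The simulation in [2] used $q_2=0.6$ and $\alpha=1$, where the limiting exponent is $17/7\approx2.43$ rather than $2.25$. The fitted value of about $2.1$ lies below both. It cannot be the limiting exponent of ordinary nodes in the regimes studied here, but our theorems make no claim about finite-size fits that include the hubs.

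Theorem 2 is weaker in form than Theorem 1. It takes $L\to\infty$ first and averages over logarithmic time. We have not proved convergence for $q_2>1/2$ at every time in $L^\alpha\ll t\le L^{2-\delta}$. The case $\alpha\ge2$, non-periodic boundaries and a positive density of developed land also remain open.
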